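# How to make a quantum black hole with $O(N)$ lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danshita, Hanada and Tezuka proposed to create the Sachdev-Ye-Kitaev (SYK) model by coupling pairs of ultra-cold fermionic atoms to molecular states. For $N$ orbitals, their scheme calls for order $N^3$ or more photoassociation lasers. We give a scheme with $O(N)$ lasers, whose coupling strength and detuning do not depend on $N$. We prove that, at any fixed positive temperature and to any fixed accuracy, the thermal state of the atom-molecule system itself has the Green's function, energy, entropy and out-of-time-order correlator of the large-$N$ SYK model at half filling. The linear scaling is optimal.

## 1 Introduction

If the holographic principle is right, some questions about quantum gravity can be put to a gas of atoms. The most accessible target is the Sachdev-Ye-Kitaev (SYK) model [3, 4], which behaves like a black hole when the number $N$ of fermionic orbitals is large. The cost of an experiment as a function of $N$ is therefore a basic issue. In this paper we show that the number of lasers need only grow linearly.

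The first ingredient is *photoassociation*. Danshita, Hanada and Tezuka [1, 2] couple every pair of orbitals to each of $n_s$ molecular states, eliminate the molecules perturbatively, and recover the SYK couplings at $n_s=\infty$. This takes $n_sN(N-1)/2$ lasers, which they identify as the main obstacle to an experiment. According to the large-$N$ analysis of low-rank models [6], $n_s/N$ must be large to recover SYK, so the count is of order $N^3$ or more. (Cavity proposals [7, 8] also use dense couplings, generated by speckle, with an extensive number of modes or patterns.)

The second ingredient is *sparseness*. A saddle-point analysis and numerical studies indicate that $O(N)$ four-fermion terms suffice for SYK physics [9, 10, 11]. Prakash [12] recently obtained the melonic equations and the ladder at large degree for a deterministic sparse Majorana model. These works take the four-fermion Hamiltonian as given. Rigorous large-$N$ results include the free energy and Euclidean Green's function of the dense Majorana model [14] (see also [13]).

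Combining the two ingredients raises two difficulties. First, along with each pair-hopping term, the lasers generate density-density terms of the same size. In [1] their mean is cancelled by detunings of both signs, but then molecules lower the energy, and thermal equilibrium does not select the SYK sector. Second, at fixed detuning the number of virtual molecules is extensive, so ordinary degenerate perturbation theory does not apply. (For elimination at size-independent strength in other settings, see [15, 16].)

We overcome both difficulties with a sparse pattern of lasers at one positive detuning. We then solve the resulting system at large $N$, in real time and at every temperature. The proof uses no replicas and makes no assumption about saddle points.

## 2 Sachdev-Ye-Kitaev model at large $N$

The target is

$$H_{\rm SYK}=\frac1{(2N)^{3/2}}\sum_{ijpq}J_{ij;pq}\,c_i^\dagger c_j^\dagger c_pc_q, \tag{1}$$

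with complex Gaussian couplings of variance $J^2$. We recall its large-$N$ solution [3, 4, 5, 17] at inverse temperature $\beta$.

Let $\varrho$ be a probability measure on $\mathbb R$, let $\mu\in\mathbb R$, and put $f_\mu(\omega)=1/(1+e^{\beta(\omega-\mu)})$. With $\varrho_-=f_\mu\varrho$ and $\varrho_+=\varrho-\varrho_-$, define

$$G_\pm(t)=\int e^{\mp i\omega t}d\varrho_\pm,\qquad R(t)=G_+(t)+G_-(-t). \tag{2}$$

The functions $G_+$, $G_-$ and $R$ represent $\langle c(t)c^\dagger\rangle$, $\langle c^\dagger(t)c\rangle$ and $\langle\{c(t),c^\dagger\}\rangle$. The Schwinger-Dyson equation is

$$\dot R(t)=-\int_0^t\Sigma(t-u)R(u)\,du,\qquad \Sigma(t)=J^2\big[G_+(t)^2G_-(t)+G_-(-t)^2G_+(-t)\big]. \tag{3}$$

Half filling means $G_\pm(0)=1/2$. In that case (3) has exactly one solution, as we show in Appendix C. It has $\mu=0$ and an even measure $\varrho_*$, so that $G_+=G_-=:G_*$ and $R_*$ is real. The energy and entropy per orbital are

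$$E_*(\beta)=\frac12\int\omega f_0\,d\varrho_*,\qquad S_*(\beta)=\log2+\beta E_*(\beta)-\int_0^\beta E_*(\beta')\,d\beta'. \tag{4}$$

Chaos is measured by the out-of-time-order correlator (OTOC). With $X_{ij}(t)=\{c_i(t),c_j^\dagger\}$, set

$$F_z(t_1,t_2)=\frac1N\sum_{i,j}\big\langle X_{ij}(t_1)^\dagger\,e^{iHz}X_{ij}(t_2)e^{-iHz}\big\rangle,\qquad 0\le{\rm Im}\,z\le\beta. \tag{5}$$

The choice $z=0$ gives the squared anticommutator, and $z=i\beta/2$ gives its usual regularized form. The SYK value is the ladder sum

$$F_z^*=\sum_{\ell\ge0}\frac{3^\ell+1}2\,K_z^\ell(R_*\otimes R_*), \tag{6}$$

$$(K_zf)(t_1,t_2)=J^2\int_0^{t_1}\!du\int_0^{t_2}\!du'\,R_*(t_1-u)R_*(t_2-u')\,G_*(u-u'-z)^2f(u,u').$$

The black-hole properties of the model are read off from these formulas. Equation (4) gives the residual entropy, and $3K_{i\beta/2}$ is the kernel that gives the Lyapunov exponent $2\pi/\beta$ at strong coupling [4, 5]. Our aim is to reproduce (3), (4) and (6).

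## 3 Toward a black hole with few lasers

As in [1], we consider Hamiltonians of the form

$$\sum_{s=1}^{n_s}\Big[\nu_sm_s^\dagger m_s+\sum_{i<j}\big(g_{s,ij}\,m_s^\dagger c_ic_j+{\rm h.c.}\big)\Big]. \tag{7}$$

Each nonzero $g_{s,ij}$ costs one laser [2]. We assume that a molecular state holds at most $n_{\max}$ molecules, where $n_{\max}\ge1$ is any fixed number. (Double occupancy is also excluded in [2].)

Choose integers $d\ge2$ and $k\ge3$, and let $N$ be a multiple of $2d$. List the orbitals, which we also call sites, in uniformly random order. Cut the list into *blocks* of $2d$ sites, and cut each block into $d$ pairs. Do this $k$ times independently, producing $k$ *layers*.

To each block $s$, with pairs $(i_a,j_a)$, assign one molecular state and the operator

$$B_s=\sum_{a=1}^dP_{s,a},\qquad P_{s,a}=\xi_{s,a}\,c_{i_a}c_{j_a}. \tag{8}$$

The laser phases $\xi_{s,a}$ are independent and uniform on the unit circle. We call the blocks and phases the *wiring*, and denote the average over it by a bar. The Hamiltonian is

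$$H=\nu M+g\sum_s\big(m_s^\dagger B_s+B_s^\dagger m_s\big)+\frac{kw}2\Big(Q-\frac N4\Big),\qquad \frac{g^2}\nu=w:=\frac J{\sqrt{k(d-1)}}. \tag{9}$$

Here $\nu>0$, $M=\sum_sM_s$ with $M_s=m_s^\dagger m_s$, and $Q=\sum_ic_i^\dagger c_i+2M$ is the conserved number of atoms. The last term only fixes the rotating frame and the zero of energy. The scheme uses $kN/2$ lasers and $kN/2d$ molecular states.

To see why it should work, eliminate the molecules formally. With $\tilde n_i=c_i^\dagger c_i-\frac12$, this gives

$$H_{\rm eff}=\sum_sh_s,\qquad h_s=-w\sum_{a\ne b}P_{s,a}^\dagger P_{s,b}-w\sum_a\tilde n_{i_a}\tilde n_{j_a},\qquad\|h_s\|\le wd^2. \tag{10}$$

A block has $d(d-1)$ hopping terms but only $d$ density terms. The density terms all have the same sign, so their mean field could be large, but it vanishes at $Q=N/2$. What remains of them has strength about $J/\sqrt d$.

From now on, $\rho$ is the Gibbs state of the full Hamiltonian (9) in the sector $Q=N/2$. We write $\langle\cdot\rangle$ for its expectation values, $S$ for its entropy, and $|A|^2=A^\dagger A$.

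**Theorem.** *Fix $J,\beta,t_0,\varepsilon>0$ and $n_{\max}$. For every sufficiently large $d$, and every $k$ sufficiently large given $d$, there are $\nu_0$ and $N_0$ such that the following hold for all $\nu\ge\nu_0$, all $N\ge N_0$ and all $|t|,|t_1|,|t_2|\le t_0$.*

*(a) Green's functions:*

$$\frac1N\sum_i\overline{\big\langle|\{c_i(t),c_i^\dagger\}-R_*(t)|^2\big\rangle}\le\varepsilon,\qquad\overline{\Big\langle\Big|\frac1N\sum_ic_i(t)c_i^\dagger-G_*(t)\Big|^2\Big\rangle}\le\varepsilon .$$

*(b) Thermodynamics and molecular fraction:*

$$\big|\overline{\langle H\rangle}/N-E_*\big|\le\varepsilon,\qquad\big|\overline S/N-S_*\big|\le\varepsilon,\qquad\langle M\rangle\le\varepsilon N .$$

*(c) Chaos: $\big|\overline{F_z(t_1,t_2)}-F_z^*(t_1,t_2)\big|\le\varepsilon$ for $z=0$ and $z=i\beta/2$.*

Thus one choice of $d$, $k$, $g$ and $\nu$ works for arbitrarily large $N$. The proof is given in the appendices.

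The linear count cannot be improved within the class (7). Equation (3) gives $\ddot R_*(0)=-J^2/4$, so $|R_*(t)|<1$ for small $t\neq0$. On a site that no laser touches, $\{c_i(t),c_i^\dagger\}$ is a number of modulus one. Each laser touches two sites, so (a) requires at least $\frac N2\big[1-\varepsilon/(1-|R_*(t)|)^2\big]$ lasers.

## 4 Discussions and future directions

We have reduced the number of lasers from order $N^3$ or more to the optimal order $N$. We have also shown that the SYK behavior belongs to a true equilibrium state of the atoms and molecules.

The result has several limitations. We have not estimated $d$, $k$ and $\nu_0$, so the theorem settles the scaling with $N$ but does not say what is best at, say, $N=16$. The temperature and times are held fixed as $N$ grows, which leaves out the scrambling time $\sim\log N$ and the regime $\beta J\sim N$. Like the Hamiltonian of [1], ours omits molecular decay and interactions between different molecular states. The linewidth requirements discussed in [2] also remain.

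It would be useful to find numerically how small $d$ and $k$ can be. It would also be interesting to move away from half filling, where our uniqueness argument does not apply.

## Appendix A: Eliminating the molecules

**Conventions.** All estimates are uniform for times in a bounded set. The symbol $o(1)$ denotes a quantity that vanishes as $N,\nu\to\infty$, in any manner, at fixed $k,d$. Constants in $O_d(\cdot)$ are independent of $k,N,\nu$, and constants in $O(\cdot)$ are also independent of $d$. Constants $C$ may depend on $k,d$ but not on $N,\nu$. We write $a\simeq b$ if

$$\lim_{d\to\infty}\limsup_{k\to\infty}\limsup_{N,\nu\to\infty}|a-b|=0 .$$

It suffices to prove that each error in the theorem is $\simeq0$. Two sites are adjacent if they share a block. The bracket $[A,B\}$ is the anticommutator if both operators are fermionic, and the commutator otherwise.

We use the Lieb-Robinson bound [18] in the following form. Consider a graph of bounded degree, and a Hamiltonian made of even on-site terms and of even interactions with bounded range and bounded strength per site. Local operators of norm one at distance $r$ then obey $\|[A(t),B\}\|\le\gamma(r)$. Dropping all interactions farther than $r$ from $A$ changes $A(t)$ by at most $\gamma(r)$. The function $\gamma$ decays faster than any exponential. It is independent of the volume, and also of the on-site terms, which can be removed by the interaction picture.

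**Dressing.** Put $\theta=g/\nu=\sqrt{w/\nu}$, $V_s=m_s^\dagger B_s+B_s^\dagger m_s$ and $L_s=m_s^\dagger B_s-B_s^\dagger m_s$. Let $U$ be the product of the unitaries $e^{\theta L_s}$, ordered layer by layer. It is a circuit of depth $k$ that conserves $Q$. Since $[L_s,M_s]=-V_s$,

$$U(M_s+\theta V_s)U^\dagger=M_s+\theta^2T_s(\theta),$$

where $T_s$ is even, analytic in $\theta$, and supported within distance $k+1$ of block $s$. Hence

$$H':=UHU^\dagger=\nu M+w\sum_sT_s(\theta)+\tfrac{kw}2\big(Q-\tfrac N4\big). \tag{11}$$

The only large term is on-site, and $U$ preserves locality. So $H$ obeys a Lieb-Robinson bound *uniformly in large $\nu$*.

Let $|0\rangle$ be the molecular vacuum. At order $\theta^2$, the operator $UM_sU^\dagger$ contributes $B_s^\dagger B_s$ to the vacuum expectation, and $\theta UV_sU^\dagger$ contributes $-2B_s^\dagger B_s$. Thus $\langle0|T_s(0)|0\rangle=-B_s^\dagger B_s$, and the vacuum block of (11) tends term by term to $H_{\rm eff}$.

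Next we bound the number of molecules in $\rho'=U\rho U^\dagger$. The operator $A=m_sc_i^\dagger c_j^\dagger$ conserves $Q$ and obeys $\|[H',A]+\nu A\|\le C$. Let $y=\langle A^\dagger A\rangle'$. Jensen's inequality in the energy basis gives the middle step of

$$\beta(-\nu y+C\sqrt y)\ \ge\ \beta\langle A^\dagger[H',A]\rangle'\ \ge\ y\log\frac y{\langle AA^\dagger\rangle'}\ \ge\ -C\sqrt y .$$

So $y\le C\nu^{-2}$. At least half of the sites are empty, and averaging over $i\ne j$ gives

$$\langle M_s\rangle'\le C\nu^{-2}. \tag{12}$$

Let $\sigma$ be the partial trace of $\rho'$ over the molecules.

**Lemma 1.** *Uniformly in the wiring:*

1. *$\langle M\rangle/N=o(1)$ and $\langle H\rangle/N={\rm Tr}\,\sigma H_{\rm eff}/N+o(1)$.*
2. *The expectation of a product of a fixed number of operators $c_i(t)$, $c_i^\dagger(t)$, at any sites and times, changes by $o(1)$ when $(\rho,H)$ is replaced by $(\sigma,H_{\rm eff})$.*
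3. *If two wirings differ in at most $n$ blocks, with $n$ fixed, then $\|\sigma_0-\sigma_1\|_1\le2n\beta wd^2+o(1)$.*

*Proof.* Conjugation by $U$ changes a local operator by at most $C\theta$. Together with (11) and (12), this gives part 1.

For part 2, pass to $(\rho',H')$ and drop all $T_s$ farther than $r$ from the sites in the product. In the interaction picture of $\nu M$, which leaves atomic operators unchanged, the remaining interaction is bounded and has period $2\pi/\nu$. Replacing it by its time average changes the propagator by at most $C/\nu$, with $C$ depending on $r$. The average commutes with $M$ and has the same vacuum block. By (12), the region contains no molecule with probability $1-o(1)$. We thus obtain the truncated $H_{\rm eff}$ evolution in the state $\sigma$. Let $r\to\infty$, using the Lieb-Robinson bound on both sides.

For part 3, Pinsker's inequality and the formula for the relative entropy of Gibbs states give

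$$\|\sigma_0-\sigma_1\|_1^2\le S(\rho_0'\|\rho_1')+S(\rho_1'\|\rho_0')=\beta\,{\rm Tr}(\rho_0'-\rho_1')(H_1'-H_0').$$

Only boundedly many $T_s$ differ. By (12), the right side is therefore $\beta\,{\rm Tr}(\sigma_0-\sigma_1)(H_{{\rm eff},1}-H_{{\rm eff},0})+o(1)$. This is at most $2n\beta wd^2\|\sigma_0-\sigma_1\|_1+o(1)$. ∎

## Appendix B: Rewiring and paths

Unless stated otherwise, operators now evolve with $H_{\rm eff}$. Let $o$ be a uniformly random site, and let $\langle\!\langle A\rangle\!\rangle$ be ${\rm Tr}\,\sigma A$ averaged over $o$ and the wiring. By Lemma 1, correlators in this state are invariant under time translation up to $o(1)$.

Put $\|A\|_2^2=\langle\!\langle A^\dagger A\rangle\!\rangle$, so that $\|AB\|_2\le\|A\|\|B\|_2$. For operators, $A\simeq B$ means $\|A-B\|_2\simeq0$.

If $A_i$ is a fixed polynomial in $c_i(t)$ and $c_i^\dagger(t)$ at finitely many times, we call $\frac1N\sum_iA_i$ a *collective variable*. The main examples are

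$$\widehat G_+(t,u)=\frac1N\sum_ic_i(t)c_i^\dagger(u),\qquad\widehat G_-(t,u)=\frac1N\sum_ic_i^\dagger(t)c_i(u).$$

By the Lieb-Robinson bound, an even collective variable commutes with every $c_j(t)$ and $c_j^\dagger(t)$ up to $o(1)$ in norm.

The first tool adapts the switching method for random regular graphs (see e.g. [19]). Starting from $o$, reveal a fixed number of blocks. Each one is the block of a prescribed layer through $o$, or through a prescribed member of a block already revealed.

**Lemma 2.** *Let $\Psi$ be a fixed polynomial in the Heisenberg operators of the revealed sites, the revealed phases and their conjugates, and collective variables. Then $\langle\!\langle\Psi\rangle\!\rangle$ changes by $O_d(k^{-1/2})+o(1)$ if the site labels and phases appearing explicitly in $\Psi$ are replaced by independent uniform ones, independent of the wiring.*

*Proof.* Condition on $o$ and on the positions, contents and phases of the revealed blocks. This fixes $O_d(1)$ entries of the random lists. A uniform list conditioned on $n$ entries can be obtained from an unconditioned one by at most $n$ transpositions, each moving one required site into place.

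The conditioned and unconditioned wirings can therefore be coupled so as to differ in $O_d(1)$ blocks. By Lemma 1, $\sigma$ changes by $O_d(k^{-1/2})+o(1)$ in trace norm. By Duhamel's formula, each $c_i(t)$ changes by $O_d(k^{-1/2})$ in norm.

Now average over the revealed data. By symmetry under relabeling, the revealed sites and phases are independent and uniform, up to $o(1)$ in total variation. ∎

Independent uniform sites are far apart with probability $1-o(1)$. After the replacement we may therefore regroup the operators by site, with the usual fermionic signs. Averaging over the labels then turns each group into a collective variable.

The second tool is a path expansion of the kind used in [20]. With probability $1-o(1)$, a ball of fixed radius around $o$ contains no cycle of blocks. By the Lieb-Robinson bound, we may compute as on a tree, at a cost $o(1)$.

**Lemma 3.** *On a tree, let $v_0,s_1,v_1,\dots,s_\ell,v_\ell$ be a path of sites and blocks. Let $A$ act on sites of $s_1$ other than $v_1$, let $b$ act on $v_\ell$, and let both have definite parity and norm at most one. Then*

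$$\|[A(t),b\}\|\le2\,(2wd^2|t|)^\ell/\ell!\,, \tag{13}$$

$$[A(t),b\}=i^\ell\!\int_0^t\!du_1\cdots\!\int_0^{u_{\ell-1}}\!\!du_\ell\,\big[[h_{s_\ell}(u_\ell),\dots[h_{s_1}(u_1),A(t)]\dots],b\big\}^\circ+O_d(k^{-(\ell+1)/2}). \tag{14}$$

*Here $\circ$ indicates evolution with $h_{s_1},\dots,h_{s_\ell}$ removed.*

*Proof.* Let $\alpha_t$ be the evolution, and let $\alpha_t^s$ be the evolution without $h_s$. Duhamel's formula reads

$$\alpha_t(A)=\alpha_t^{s_1}(A)+i\int_0^t\alpha_u\big([h_{s_1},\alpha^{s_1}_{t-u}(A)]\big)du .$$

The first term has zero bracket with $b$, because removing $s_1$ disconnects the two operators. The commutator in the second term is likewise disconnected from $b$ by removing $s_2$. Iterating gives an exact $\ell$-fold integral, which implies (13). Replacing each evolution in that integral by the $\circ$ evolution costs a further factor $O_d(k^{-1/2})$. ∎

Under the $\circ$ evolution, operators that start on different sites of these blocks commute or anticommute exactly. Once this has been used to factorize the nested bracket, the $\circ$ can be dropped within the same error.

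## Appendix C: The Green's function

### C.1 Equation of motion

For each of the $k$ blocks $s\ni o$, write the pair containing $o$ as $P_{s,a}=\xi_sc_oc_{j_s}$. The part of $h_s$ that involves $o$ is

$$c_o^\dagger\eta_s-c_o\eta_s^\dagger-w\,\tilde n_o\tilde n_{j_s},\qquad\eta_s=w\,\xi_s^*\,c_{j_s}^\dagger\sum_{b\ne a}P_{s,b}. \tag{15}$$

Hence $i\dot c_o=\eta-c_o\phi$, where $\eta=\sum_s\eta_s$ and $\phi=w\sum_s\tilde n_{j_s}$.

The pairs form the union of $k$ independent uniform perfect matchings. Friedman's theorem [21] states that, for fixed $k\ge3$ and $\delta>0$, the adjacency matrix of this graph has norm at most $2\sqrt{k-1}+\delta$ on vectors orthogonal to the constants, with probability tending to one. The $\tilde n_j$ commute, they satisfy $\tilde n_j^2=1/4$, and $\sum_j\tilde n_j=-2M$ in our sector. With (12) this gives

$$\|\phi\|_2^2\le kw^2+o(1)=J^2/(d-1)+o(1). \tag{16}$$

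For $y=c_o$ or $c_o^\dagger$ we have

$$i\partial_t\{c_o(t),y\}=\{\eta(t),y\}-c_o(t)[\phi(t),y]-\{c_o(t),y\}\phi(t).$$

The last term is $\simeq0$ by (16). For the other two, apply (14) with $\ell=1$ to $A_s=\eta_s$ and to $A_s=w\tilde n_{j_s}$. Up to $O_d(k^{-1/2})+o(1)$, the operator $\sum_s[A_s(t),y\}$ is a sum of three terms

$$\pm i\int_0^tdu\,[x(u),y\}\sum_sY_s,\qquad Y_s=[W_s(u),A_s(t)\}.$$

Here $(x,W_s)$ runs over $(c_o^\dagger,\eta_s)$, $(c_o,-\eta_s^\dagger)$ and $(\tilde n_o,-w\tilde n_{j_s})$. The sign is $+$ when $W_s$ and $A_s$ are both fermionic.

Each $Y_s$ has norm $O_d(1/k)$. Let $Y$ be its average over independent sites and phases. For $s\ne s'$, Lemma 2 gives

$$\langle\!\langle(Y_s-Y)^\dagger(Y_{s'}-Y)\rangle\!\rangle=O_d(k^{-5/2})+o(1).$$

Therefore $\|\sum_sY_s-kY\|_2=O_d(k^{-1/4})+o(1)$.

There are six combinations of $W_s$ and $A_s$. Four carry a nonzero power of $\xi_s$, so $Y=0$. The one with two densities has $\|\sum_sY_s\|\le kw^2\simeq0$. In the remaining one, $Y_s=-\{\eta_s^\dagger(u),\eta_s(t)\}$, and the phase average keeps $d-1$ equal terms. This gives $kY=-\widehat\Sigma(t,u)+o(1)$, where

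$$\widehat\Sigma(t,u)=J^2\big[\widehat G_+(t,u)^2\widehat G_-(t,u)+\widehat G_-(u,t)^2\widehat G_+(u,t)\big].$$

We conclude that

$$\partial_t\{c_o(t),y\}\simeq-\int_0^t\{c_o(u),y\}\,\widehat\Sigma(t,u)\,du. \tag{17}$$

Averaging over $o$ shows that $\widehat R(t)=\widehat G_+(t,0)+\widehat G_-(0,t)$ obeys the same equation. The kernel has norm at most $2J^2$ and commutes with the other factor up to $o(1)$. Gronwall's inequality in the norm $\|\cdot\|_2$ now gives

$$\{c_o(t),c_o^\dagger\}\simeq\widehat R(t),\qquad\{c_o(t),c_o\}\simeq0. \tag{18}$$

The same argument applied to $c_o^\dagger(t)$ gives $\{c_o^\dagger(t),c_o^\dagger\}\simeq0$.

### C.2 The collective variables are classical and thermal

Fix $k,d$ and take any sequence $N,\nu\to\infty$. The operators $\widehat G_\pm(t,u)$ are bounded, uniformly Lipschitz in time, and closed under adjoints. They commute up to $o(1)$. Along a subsequence, their joint moments therefore converge to those of random Lipschitz functions $G_\pm(t,u)$. We write $\mathbb E$ for expectation in such a limit law.

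By Lemma 1 these moments can also be computed with $(\rho,H)$. There, the Kubo-Martin-Schwinger (KMS) condition holds exactly for operators that conserve $Q$.

Let $\Psi$ be a polynomial in the $\widehat G_\pm$. The function $\overline{\langle\Psi^\dagger e^{iHz}\Psi e^{-iHz}\rangle}$ is bounded and analytic on the strip $0\le{\rm Im}\,z\le\beta$. By asymptotic commutativity, its values on the two edges have the same continuous limit. The limiting function thus extends to a bounded periodic entire function, and is constant. So $\Psi$ equals its time translates in mean square, and $G_\pm(t,u)=G_\pm(t-u)$ almost surely.

These functions are positive definite, and they equal $1/2$ at the origin by (12). By Bochner's theorem, $G_\pm(t)=\int e^{\mp i\omega t}d\varrho_\pm$ for random measures $\varrho_\pm$ of mass $1/2$.

Next apply the KMS condition to $\Psi\,c_i(t)c_j^\dagger(t')$ and $c_jc_i^\dagger$, and average over $i,j$. In the limit, the function $x\mapsto\mathbb E[\Psi\,G_+(t+x)G_-(t'+x)]$ has a bounded analytic continuation whose value at $x-i\beta$ is $\mathbb E[\Psi\,G_-(-t-x)G_+(-t'-x)]$. Since $\Psi,t,t'$ are arbitrary, almost surely

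$$e^{-\beta(\omega-\omega')}\varrho_+(d\omega)\varrho_-(d\omega')=\varrho_-(d\omega)\varrho_+(d\omega').$$

Both measures are nonzero, so $\varrho_-=e^{-\beta(\omega-\mu)}\varrho_+$ for a finite random $\mu$. Thus $G_\pm$ have the form (2) at half filling.

Define the residual

$$\Delta(t)=R(t)-1+\int_0^tdt'\int_0^{t'}\Sigma(t'-u)R(u)\,du .$$

By (17), $\mathbb E|\Delta(t)|^2\to0$ as $k\to\infty$ and then $d\to\infty$, uniformly over the limit laws.

### C.3 Uniqueness and stability

Consider an exact half-filled solution of (3). For $0\le\tau\le\beta$, define

$$\mathcal G(\tau)=\int e^{-(\omega-\mu)\tau}d\varrho_+>0,\qquad\check{\mathcal G}(\tau)=\mathcal G(\beta-\tau),\qquad\mathcal S=J^2\mathcal G^2\check{\mathcal G}.$$

Let $\omega_n=(2n+1)\pi/\beta$ and $\mathcal G_n=-\int_0^\beta e^{i\omega_n\tau}\mathcal G\,d\tau$, and define $\mathcal S_n$ in the same way. The Laplace transform of (3) at frequency $\mu+i\omega_n$ is

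$$\mathcal G_n=\int\frac{d\varrho(\omega)}{i\omega_n+\mu-\omega}=\frac1{i\omega_n+\mu-\mathcal S_n}. \tag{19}$$

The function $\mathcal G-\check{\mathcal G}$ has coefficients $2\,{\rm Re}\,\mathcal G_n$. Parseval's identity gives

$$\frac4\beta\sum_n{\rm Re}\,\mathcal G_n\,{\rm Re}\,\mathcal S_n=J^2\int_0^\beta\mathcal G\check{\mathcal G}\,(\mathcal G-\check{\mathcal G})^2d\tau\ \ge0 .$$

On the other hand, (19) gives ${\rm Re}\,\mathcal S_n=\mu-{\rm Re}\,\mathcal G_n/|\mathcal G_n|^2$. Half filling gives $\beta^{-1}\sum_n{\rm Re}\,\mathcal G_n=\int(f_\mu-\frac12)d\varrho=0$, where the sum converges absolutely. The left side above therefore equals $-\frac4\beta\sum_n({\rm Re}\,\mathcal G_n)^2/|\mathcal G_n|^2\le0$. It follows that $\mathcal G=\check{\mathcal G}$, $\mathcal S=J^2\mathcal G^3$ and $\mu=0$.

We are left with the Majorana equation, whose uniqueness is known [14] and can be seen as follows. For two solutions, $\mathcal G_n-\mathcal G_n'=\mathcal G_n\mathcal G_n'(\mathcal S_n-\mathcal S_n')$. Here $\mathcal G_n\mathcal G_n'<0$, since both factors are imaginary with the same sign. Parseval's identity gives $\int(\mathcal G-\mathcal G')(\mathcal G^3-\mathcal G'^3)\,d\tau\le0$, so $\mathcal G=\mathcal G'$. Finally, $\mathcal G$ determines $\varrho$, which is even because $\mathcal G=\check{\mathcal G}$.

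Now take any sequence of half-filled pairs $(\varrho,\mu)$ with $\Delta\to0$ locally in $L^1$. Since $|\Sigma|\le J^2/4$, we have $|1-R(t)|\le J^2t^2/8+|\Delta(t)|$. The inequality

$$\varrho(|\omega|>2/a)\le\frac1a\int_{-a}^a|1-R(t)|\,dt$$

shows that the measures are tight. Half filling then keeps $\mu$ bounded. Along any convergent subsequence, $G_\pm$ converge locally uniformly, and the limit solves (3).

Such sequences exist by C.2, so a solution exists. By uniqueness, every such sequence converges to $(\varrho_*,0)$. Markov's inequality now shows that the random pair of C.2 converges to $(\varrho_*,0)$ in probability. Hence

$$\widehat G_\pm(t,u)\simeq G_*(t-u). \tag{20}$$

Equations (18) and (20), together with Lemma 1, prove (a).

## Appendix D: Energy and entropy

Each term of $H_{\rm eff}$ is counted twice when $c_o^\dagger\eta-\tilde n_o\phi$ is summed over $o$. Lemma 1 and (16) therefore give

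$$\overline{\langle H\rangle}/N=\tfrac12\langle\!\langle c_o^\dagger\eta-\tilde n_o\phi\rangle\!\rangle+o(1)\simeq\tfrac12\langle\!\langle c_o^\dagger\,i\dot c_o\rangle\!\rangle. \tag{21}$$

At fixed $k,d$, each time derivative of $c_o$ is bounded in norm. So the last expression tends to $\frac12\mathbb E\int\omega\,d\varrho_-$ in each limit law.

On a tree, different $\eta_s$ have disjoint supports. By Lemma 2,

$$\|\eta\|_2^2\le\sum_s\langle\!\langle\{\eta_s^\dagger,\eta_s\}\rangle\!\rangle+o(1)\le2J^2+O_d(k^{-1/2})+o(1). \tag{22}$$

With (16), this bounds $\|\dot c_o\|_2^2$, and hence $\mathbb E\int\omega^2d\varrho_-$, by $O(1)+O_d(k^{-1/2})$. The convergence of $\varrho_-$ therefore extends to its first moment, and $\overline{\langle H\rangle}/N\simeq E_*$.

For the entropy, use $S=\beta\langle H\rangle+\log Z$ and $\partial_\beta\log Z=-\langle H\rangle$. Since $\|H'-\nu M\|\le CN$, for every fixed $\beta_0>0$ we have $|N^{-1}\log Z(\beta_0)-\log2|\le C\beta_0+o(1)$, with $C$ independent of $\beta_0$. Integrate from $\beta_0$, take $N,\nu\to\infty$, and then let $\beta_0\to0$. This gives

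$$\limsup_{N,\nu}\Big|\frac{\overline{\log Z}}N-\log2+\int_0^\beta E_*\,d\beta'\Big|\le\int_0^\beta\limsup_{N,\nu}\Big|\frac{\overline{\langle H\rangle}_{\beta'}}N-E_*(\beta')\Big|\,d\beta' .$$

By (16), (21) and (22), the integrand is at most $O(1)+O_d(k^{-1/4})$, uniformly in $\beta'\le\beta$. Fatou's lemma lets us take $k\to\infty$ and then $d\to\infty$ under the integral. Together with part 1 of Lemma 1, this proves (b).

## Appendix E: The out-of-time-order correlator

First let $z$ be real. Write $\overline{F_z}=\sum_\ell F^{(\ell)}$, where $F^{(\ell)}$ collects the sites $j$ at distance $\ell$ from $i=o$. There are at most $(2dk)^\ell$ such sites.

The uniform Lieb-Robinson bound for $H$ gives a summable bound on $F^{(\ell)}$ that is independent of $N$ and $\nu$. At fixed $\ell$ we may pass to $H_{\rm eff}$ by Lemma 1. Then (13) gives

$$\limsup_{N,\nu}|F^{(\ell)}|\le4\,(8kw^2d^5t_0^2)^\ell/\ell!^2,$$

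which is summable and independent of $k$. The first two limits may therefore be taken term by term.

Apply (14) along the path from $v_0=o$ to $v_\ell=j$. Only monomials of $h_{s_m}$ that contain both $v_{m-1}$ and $v_m$ contribute. Write such a monomial as $w\,x_mx_m'W_m$ times a phase, with $x_m$ on $v_{m-1}$ and $x_m'$ on $v_m$. For a hopping term, $W_m$ is a product of two fermion operators on other sites. For a density term, $W_m=1$. For one sequence of monomials, the nested bracket equals a phase times

$$w^\ell\prod_{m=0}^\ell[x_m'(u_m),x_{m+1}(u_{m+1})\}\prod_{m=1}^\ell W_m(u_m), \tag{23}$$

where $x_0'=c_o$, $u_0=t$, $x_{\ell+1}=c_j^\dagger$ and $u_{\ell+1}=0$.

Insert this for both factors $X_{oj}$ in (5), and apply Lemma 2. The errors sum to $O_d(k^{-1/2})+o(1)$. The contributing monomials of a block carry distinct characters of its phases, so the phase average forces the same sequence in both factors. The overall phases, including the fermionic signs, then cancel. What is left is $w^{2\ell}$ times a product of collective variables, of norm at most $4^{\ell+1}$.

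At each step we choose a block, a monomial and the next site. There are at most $6k(d-1)$ choices with a hopping term, of total weight at most $6J^2$. There are at most $k$ choices with a density term, of total weight at most $J^2/(d-1)$. Hence

$$\limsup_k\limsup_{N,\nu}|F^{(\ell)}|\le4\,(28J^2t_0^2)^\ell/\ell!^2 .$$

So the limit $d\to\infty$ can also be taken term by term, and sequences that contain a density term drop out.

For the remaining sequences we use (18) and (20). Each bracket in (23) becomes $R_*(u_m-u_{m+1})$ if $x_{m+1}=x_m'^\dagger$, and zero otherwise. Each of the two sites of $W_m$ gives $G_*(u_m-u_m'-z)$, where $u_m'$ is the corresponding time in the second factor. These are the rails and rungs of $K_z$.

It remains to count. Suppose $x_m'=c$. The next monomial must be $P_a^\dagger P_b$ with $v_m$ in pair $a$. There are $k(d-1)(1+O(1/k))$ of these, with total weight tending to $J^2$. Of the three possible next sites, two carry $c$ and one carries $c^\dagger$. The case $x_m'=c^\dagger$ is symmetric. The sequence must start with $x_0'=c$ and end with $x_\ell'=c$, so its multiplicity is

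$$\left[\begin{pmatrix}2&1\\1&2\end{pmatrix}^{\ell}\right]_{11}=\frac{3^\ell+1}2 .$$

This proves $\overline{F_z}\simeq F_z^*$ for real $z$, locally uniformly.

Finally, $\overline{F_z}-F_z^*$ is analytic in the strip $0<{\rm Im}\,z<\beta$. On the lower edge, the Cauchy-Schwarz inequality bounds $|\overline{F_z}|^2$ by $\overline{F_0(t_1,t_1)}\;\overline{F_0(t_2,t_2)}$. On the upper edge the same bound holds with $t_a\to-t_a$, by the KMS condition and because $X_{ij}(t)^\dagger$ is a time translate of $X_{ji}(-t)$. The function $F_z^*$ is bounded on the strip, since $|G_*|\le1/2$ for the arguments that occur.

The difference thus stays bounded on the strip in our iterated limit, and tends to zero on an interval of the lower edge. The logarithm of its modulus is subharmonic, so it also tends to zero at $z=i\beta/2$. This proves (c) and completes the proof of the theorem. ∎
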